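\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Sph{\mathbb S}
\newcommand\Ball{\mathbb B}
\newcommand\U{\mathscr U}
\newcommand\V{\mathscr V}
\newcommand\cR{\mathcal R}
\newcommand\cJ{\mathcal J}
\newcommand\cZ{\mathcal Z}
\newcommand\cN{\mathcal N}
\newcommand\na{\nabla}
\newcommand\p{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A direct proof of the regularity of near-field refractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karakhanyan and Sabra that Aleksandrov
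solutions of the near-field refractor problem with a point source are locally
$C^2$, when the source lies in the medium of smaller refractive index and the
receiver is concave. One inequality for Cartesian ovals leads to the equation,
to the MTW condition and to the passage from local to global supports. Second
derivatives are then bounded by comparing the weak solution with its own
mollification. No smooth approximating solutions are constructed, and the
equation is not differentiated until the solution is known to be $C^2$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A point source at the origin $O$ of $\R^{n+1}$, $n\ge2$, emits light of
intensity $f>0$ in the directions of an open set $\U\subset\Sph^n$. The light
is to arrive with intensity $g>0$ on a bounded open subset $\V$ of a receiver
$\Sigma=\{\psi=0\}$, where $\psi$ is smooth and $\na\psi\neq0$ on $\Sigma$. On
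its way it crosses a surface $\Gamma=\{\rho(X)X:X\in\U\}$, with $\rho$ positive
and continuous, and passes from refractive index $n_1$ to refractive index
$n_2$. We always assume that $\kappa=n_1/n_2<1$.

Given $M\ne O$ and $Z\neq M$, put
\[
X=\frac M{|M|},\qquad t=|Z-M|,\qquad Y=\frac{Z-M}t,\qquad
F(M,Z)=\kappa|M|+|M-Z|.
\]
The level sets of $F(\cdot,Z)$ are Cartesian ovals. The part of an oval on which
$X\cdot Y\ge\kappa$ refracts the rays from $O$ to the focus $Z$. For
$M=\rho(X)X$, let $\cR(X)$ be the set of foci $Z\in\overline\V$ of supporting
ovals, that is,
\begin{equation}\label{support}
X\cdot Y\ge\kappa\qquad\text{and}\qquad F(M',Z)\le F(M,Z)\quad
\text{for all }M'\in\Gamma.
\end{equation}
As in \cite{KS}, we call $\Gamma$ an \emph{Aleksandrov solution} if
$\emptyset\ne\cR(X)\subset\V$ for all $X\in\U$ and
\begin{equation}\label{energy}
\int_Ef\,d\sigma=\int_{\cR(E)}g\,d\sigma\qquad\text{for all Borel sets }E\subset\U.
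\end{equation}
The geometric conditions are the following.
\begin{itemize}
\item[\bf C1] $\na\psi(Z)\cdot X>0$ for $X\in\U$ and $Z\in\V$.
\item[\bf C2] $\na\psi(Z)\cdot Y>0$ for $X\in\U$ and $Z\in\cR(X)$.
\item[\bf C3] The receiver is concave: if $Z\in\V$, then
$\na\psi(Z)\cdot(Z'-Z)\le0$ for all $Z'\in\Sigma$ near $Z$.
\item[\bf C4] $\V$ is $R$-convex with respect to every $M\in\Gamma$: for any two
vectors $N_0,N_1$ with $N_i\cdot M>0$, the union of the rays refracted at $M$ by
the normals $(1-s)N_0+sN_1$, $0\le s\le1$, meets $\V$ in a connected set.
\end{itemize}

The problem leads to an equation of Monge-Amp\`ere type,
\begin{equation}\label{MA}
\det W[u]=B(Ju),\qquad\text{where}\quad Ju=(x,u,Du),\quad W[u]=D^2u-A(Ju),
\end{equation}
and $A(x,z,p)$ is a symmetric matrix. In this sign convention the
Ma-Trudinger-Wang condition A3 of \cite{MTW} is
\begin{equation}\label{A3}
\sum_{i,j,k,l}\frac{\p^2A_{ij}}{\p p_k\p p_l}\,\xi_i\xi_j\eta_k\eta_l>0
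\qquad\text{for all unit vectors }\xi\perp\eta.
\end{equation}

\begin{definition}\label{def-weak}
Let $u$ be convex near $0\in\R^n$ and put
$\cJ(x)=\{(x,u(x),p):p\in\p u(x)\}$. Let $A$ and $B>0$ be of class $C^2$ near the
compact set $\cJ(0)$. We say that $u$ is a \emph{weak solution} of \eqref{MA} if
the following hold in a neighborhood of $0$.
\begin{itemize}
\item[\bf S1] $W[u]\ge0$ and $\det W[u]\ge B(Ju)$ almost everywhere.
\item[\bf S2] If $\varphi\in C^2$ touches $u$ from below at $x_0$ and
$W[\varphi](x_0)>0$, then $\det W[\varphi]\le B(J\varphi)$ at $x_0$.
\end{itemize}
\end{definition}

The argument has two parts. In Section \ref{sec:formulae} we rewrite
\eqref{support} as an inequality which is linear in the normal and in two scalar
functions $w$ and $\tau$ of the normal. Section \ref{sec:A3} shows that these
functions are convex. In Section \ref{sec:weak} we deduce the following.

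\begin{theorem}\label{thm1}
Let $f,g$ be positive and $C^2$, and let $\Gamma$ be an Aleksandrov solution
satisfying {\bf C1}--{\bf C4}. Suppose that $e_{n+1}\in\U$, and write
$X=(x,1)/\sqrt{1+|x|^2}$. Then $u(x)=-\sqrt{1+|x|^2}/\rho(X)$ is convex near $0$
and is a weak solution of \eqref{MA}, with $A$ and $B$ given by \eqref{defA} and
\eqref{defB}. Moreover, $A$ satisfies \eqref{A3} on $\cJ(0)$.
\end{theorem}

The second part, Section \ref{sec:reg}, does not involve optics. An exponential
substitution makes $A$ uniformly convex in $p$. The mollification of $u$ is then
a subsolution, with a gain proportional to the local variance of $Du$, and we use
it as a test function in {\bf S2}.

\begin{theorem}\label{thm2}
Let $u$ be a weak solution of \eqref{MA}, and let $A$ satisfy \eqref{A3} on
$\cJ(0)$. Then near $0$ the function $u$ is $C^{3,\alpha}$ for every $\alpha<1$.
\end{theorem}

Since any direction of $\U$ can be rotated to $e_{n+1}$, the two theorems give
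the main result.

\begin{theorem}\label{thm3}
Let $\kappa<1$, and let $f\in C^2(\U)$ and $g\in C^2(\V)$ be positive. For every
Aleksandrov solution satisfying {\bf C1}--{\bf C4} we have $\rho\in C^2(\U)$. In
fact $\rho\in C^{3,\alpha}_{\rm loc}(\U)$ for every $\alpha<1$.
\end{theorem}

This is the theorem of Karakhanyan and Sabra \cite[Theorem 4]{KS}. Two of its
hypotheses have to be read from its proof. First, the printed statement does not
repeat that $\kappa<1$ and that $\Sigma$ is concave. These are assumptions of
\cite[Theorem 3]{KS}, from which the proof obtains A3. Second, their condition
$\mathbf{H2}^\circ$, namely $\p_{n+1}\psi>0$, is applied after the incident
direction has been rotated to the north pole, and so it amounts to {\bf C1}.
Remark \ref{rem:frame} shows that A3 can fail if it is imposed in one fixed frame
only. We make no claim under that reading, or without concavity.

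Condition {\bf C2} is their $\mathbf{H3}^\circ$, and {\bf C4} is their
$R$-convexity, required here only at points of $\Gamma$. The target is bounded,
as in the existence theory of Guti\'errez and Huang \cite{GH}. We do not need
$\mathbf{H1}^\circ$, $\mathbf{H4}^\circ$, the visibility conditions of
\cite[Section 5.1]{KS}, or uniform bounds on $f$ and $g$. Nor do we use that $\V$
is open. The theorem therefore also covers compact targets, as in \cite{GH},
with $g$ positive and $C^2$ near $\V$.

The established route from A3 to regularity is that of \cite{MTW}. It was
followed for reflectors in \cite{KW} and for generated Jacobian equations in
\cite{Tr1,Tr2}, and it is the one invoked in \cite{KS}. One solves Dirichlet
problems in small balls (see \cite{JTY}), applies an interior a priori estimate
to the smooth solutions, and identifies their limit with the weak solution by a
comparison argument. The $C^{1,1}$ result for viscosity solutions in \cite{JSY}
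also rests on an estimate for smooth solutions, and \cite{BLMR} gives a geometric
derivation of that estimate in optimal transport. Here Proposition
\ref{prop:C11} replaces all three steps. We quote only standard facts about
convex functions and about uniformly elliptic equations, and state them where
they are used.

Several ingredients come from earlier work. The unknown $1/\rho$ is used in
\cite{KW}, and \eqref{DZ} is the formalism of \cite{Tr1}. Lemma \ref{lem:convex}
is a short form of the computation in \cite[Section 4]{KS}. Lemma
\ref{lem:global} is an instance of Loeper's maximum principle \cite{Loe}. Its
closest relative is due to Guti\'errez and Tournier \cite{GTo}, who treat
$n_1>n_2$ and obtain $C^{1,\alpha}$ estimates from the concavity of a combination
of the analogues of $w$ and $\tau$. The proof of {\bf S2} adapts the usual proof
that Aleksandrov solutions are viscosity solutions \cite{Gut}.

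The gain in Proposition \ref{prop:C11} is an integrated form of the good term in
the estimate of \cite{MTW}, and resembles the one behind semiconcavity for convex
Hamiltonians; compare \cite{IL}. Bounding second differences of a weak solution
by comparison goes back at least to Bedford and Taylor \cite{BT}. Local averages
are used for interior estimates in recent work on the complex Monge-Amp\`ere
equation \cite{HS,DH}. In \cite{HLT} a three-point maximum principle gives
interior estimates for the Monge-Amp\`ere and quadratic Hessian equations without
differentiating them.

\medskip
\noindent\textbf{Notation}

\smallskip
\begin{tabular}{ll}
$X,\ Y,\ t$ & incident direction, refracted direction, distance from $M$ to $Z$\\
$N$ & normal at $M$, scaled so that $N\cdot M=1$\\
$w,\ \tau$ & $w(Y-\kappa X)=N$, \ $\tau=w/t$\\
$P(x,z,Z)$ & slope that sends the ray to $Z$\\
$\cZ(x,z,p)$ & point of $\Sigma$ reached with slope $p$\\
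$\Ball_r(x),\ \Ball_r$ & balls of radius $r$ in $\R^n$ centered at $x$ and at $0$
\end{tabular}

\section{Preliminaries and basic formulae}\label{sec:formulae}

\subsection{Snell's law}
Fix $M\neq O$ and scale normals at $M$ so that $N\cdot M=1$. Snell's law says
that $Y-\kappa X$ is a positive multiple of $N$. Since $|Y|=1$, this means
\begin{equation}\label{snell}
wY=\kappa wX+N,\qquad
w=\frac{\kappa N\cdot X+\sqrt{(1-\kappa^2)|N|^2+\kappa^2(N\cdot X)^2}}{1-\kappa^2}.
\end{equation}
The map $N\mapsto Y$ is a diffeomorphism of the hyperplane $\{N\cdot M=1\}$ onto
the spherical cap $\{X\cdot Y>\kappa\}$. Its inverse is
$N=(Y-\kappa X)/((Y-\kappa X)\cdot M)$. Thus every point $Z$ with
$X\cdot Y>\kappa$ determines $N$, $w$ and $\tau:=w/t$.

\subsection{An inequality for ovals}

\begin{lemma}\label{lem:oval}
Let $Z\neq M$ and $M'\in\R^{n+1}$. Define the nonnegative numbers
\[
a=\tfrac12\left(|M'-M|^2-\kappa^2(|M'|-|M|)^2\right),\qquad
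b=\kappa\,(|M'|-M'\cdot X).
\]
Then $F(M',Z)-F(M,Z)$ has the same sign as $a/t+b-(Y-\kappa X)\cdot(M'-M)$.
\end{lemma}

\begin{proof}
We may assume that $d=M'-M\ne0$. Put $c=\kappa(|M'|-|M|)$, so that $|c|<|d|$.
Then
\[
F(M',Z)-F(M,Z)=|d-tY|-(t-c),\qquad |d-tY|+(t-c)\ge|d|-c>0.
\]
The product of these two quantities is $2t\,(a/t+c-Y\cdot d)$, and
$c=b+\kappa X\cdot d$.
\end{proof}

If $Z\in\cR(X)$, then $X\cdot Y>\kappa$. Otherwise $Y-\kappa X$ would be a
nonzero vector orthogonal to $M$, and the lemma would give
$(Y-\kappa X)\cdot M'\ge0$ on $\Gamma$, which is impossible because $\U$ is open.
Also, the graph of $\cR$ is closed in $\U\times\overline\V$. Indeed
\eqref{support} passes to limits, and the limit focus cannot be $M$ since
$F(M',M)-F(M,M)\ge(1-\kappa)|M'-M|$.

Whenever $X\cdot Y>\kappa$, multiplying by $w$ turns Lemma \ref{lem:oval} into
\begin{equation}\label{key}
F(M',Z)\le F(M,Z)\iff a\tau+bw\le N\cdot(M'-M),
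\end{equation}
with equality on one side exactly when there is equality on the other. Note that
$a$ and $b$ do not depend on $Z$.

\subsection{Coordinates}
We describe points of the upper half-space, and normals at them, by
\[
M(x,z)=-\frac{(x,1)}z,\qquad N(x,z,p)=(-p,\;x\cdot p-z),\qquad x,p\in\R^n,\ z<0.
\]
For fixed $(x,z)$, the map $p\mapsto N$ is an affine bijection onto
$\{N\cdot M=1\}$. We identify $x$ with the direction $X$, so that
$d\sigma=(1+|x|^2)^{-(n+1)/2}dx$ and $\Gamma$ is the graph of the function $u$ of
Theorem \ref{thm1}.

For $X\cdot Y>\kappa$, let $p=P(x,z,Z)$ be the slope whose normal refracts the
ray to $Z$, and put $G(x,z,Z)=F(M(x,z),Z)$. In these coordinates \eqref{key}
reads
\begin{equation}\label{keychart}
G(x',z',Z)\le G(x,z,Z)\iff z'\ge z+p\cdot(x'-x)+|z'|\,(a\tau+bw).
\end{equation}
Since $\na_MF=\kappa X-Y=-N/w$, we also have
\begin{equation}\label{DG}
(G_x,G_z)=\frac{(P,-1)}{w|z|}.
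\end{equation}
In particular $G_z<0$. So the oval through $M(x,z)$ with focus $Z$ is locally the
graph of a smooth function $v$, and $Dv=P(\cdot,v,Z)$.

\subsection{The equation}
Consider the map $\Pi(x,z,Z)=(x,z,P(x,z,Z))$, with $Z\in\Sigma$. Where
$\na\psi(Z)\cdot Y\ne0$ the ray crosses $\Sigma$ transversally, so $\Pi$ is a
local diffeomorphism. A local inverse gives a smooth map $\cZ(x,z,p)\in\Sigma$,
whose $n$-dimensional Jacobian $|\cZ_p|$ is positive. Define $A(x,z,p)=D^2v(x)$,
where $v$ is the oval through $M(x,z)$ with focus $\cZ(x,z,p)$.

To compute $A$, take $x'=x+s\xi$ and $z'=v(x')$, so that equality holds in
\eqref{keychart}. Then $M'-M=sT+O(s^2)$, where
\[
T=\frac{(\xi,0)+(p\cdot\xi)M}{|z|}.
\]
Expanding $a$ and $b$ to second order in $s$ gives
\begin{equation}\label{defA}
A\xi\cdot\xi=|z|\left[\tau\left(|T|^2-\kappa^2(X\cdot T)^2\right)
+\frac{\kappa w}{|M|}\left(|T|^2-(X\cdot T)^2\right)\right].
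\end{equation}
The map $\cZ(Jv)$ is constant, so $\cZ_x+\cZ_z\otimes p+\cZ_pA=0$. Hence
\begin{equation}\label{DZ}
D\big(\cZ(J\varphi)\big)=\cZ_p\,W[\varphi]
\end{equation}
for any $\varphi$ for which the left side is defined. Accordingly we put
\begin{equation}\label{defB}
B(x,z,p)=\frac{f(X)\,(1+|x|^2)^{-(n+1)/2}}{g(\cZ)\,|\cZ_p|}.
\end{equation}

\section{The A3 condition}\label{sec:A3}

Fix $M$, and let $N$ move along a line in $\{N\cdot M=1\}$ with constant nonzero
velocity. Primes denote derivatives along this motion. By \eqref{snell}, $w$ is
the sum of a linear function of $N$ and a Euclidean norm of $N$. The line misses
the origin, so
\begin{equation}\label{wconvex}
w''>0.
\end{equation}

\begin{lemma}\label{lem:convex}
Assume {\bf C1} and {\bf C3}. Let $M\in\Gamma$ and $Z\in\V$ satisfy
$X\cdot Y>\kappa$ and $\na\psi(Z)\cdot Y>0$. Let $Z$ move on $\Sigma$ with the
refracted ray. Then $\tau''\ge0$ at the initial position, and $A$ satisfies
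\eqref{A3} at the corresponding point $(x,z,p)$.
\end{lemma}

\begin{proof}
By \eqref{snell} we have $\tau\,(Z-M)=\kappa wX+N$. Differentiate twice and take
the scalar product with $\na\psi(Z)$. As $\na\psi\cdot Z'=0$, we get
\begin{equation}\label{tau2}
\tau''\,\na\psi\cdot(Z-M)=\kappa w''\,\na\psi\cdot X-\tau\,\na\psi\cdot Z''.
\end{equation}
Here $\na\psi\cdot X>0$ by {\bf C1} and $\na\psi\cdot Z''\le0$ by {\bf C3}. So
$\tau''\ge0$.

Now let $p$ move in a direction $\eta\perp\xi$. Then $T$ does not change, and $T$
is not parallel to $X$ because $(\xi,0)$ is not. Thus \eqref{defA} is a
combination of $\tau$ and $w$ with constant positive coefficients, and its second
derivative is positive.
\end{proof}

\begin{remark}\label{rem:frame}
Let $\Sigma$ be a plane with normal $\nu=\na\psi$, and take $x=0$ and
$\xi\perp p$. Then $T\perp X$. By \eqref{defA} and \eqref{tau2}, the left side of
\eqref{A3} equals
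\[
|z|\,|T|^2\left(\tau''+\frac{\kappa w''}{|M|}\right)
=\frac{\kappa\,|z|\,|T|^2\,w''}{|M|}\;\frac{\nu\cdot Z}{\nu\cdot(Z-M)}.
\]
If $Y\neq X$, we can choose $\nu$ with $\nu\cdot Y>0>\nu\cdot Z$, and then A3
fails. Yet in a frame with vertical axis $Y$ this ray satisfies
$\mathbf{H1}^\circ$--$\mathbf{H4}^\circ$ of \cite{KS}. So $\mathbf{H2}^\circ$ in
a single frame cannot replace {\bf C1}.
\end{remark}

\section{The equation for weak solutions}\label{sec:weak}

In this section the hypotheses of Theorem \ref{thm1} are in force.

\subsection{From local to global supports}

\begin{lemma}\label{lem:global}
The function $u$ is convex in a ball about $0$. For $x$ in this ball,
$Z\mapsto P(x,u(x),Z)$ is a bijection of $\cR(x)$ onto $\p u(x)$.
\end{lemma}

\begin{proof}
If $Z\in\cR(x)$, then by \eqref{keychart} the affine function with slope
$P(x,u(x),Z)$ supports $u$ from below at $x$. So $u$ is convex, and the image of
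$\cR(x)$ lies in $\p u(x)$. Since $\cR$ has closed graph, this image contains all
limits of gradients $Du(x_k)$ with $x_k\to x$. The convex hull of these limits is
$\p u(x)$ \cite[Theorem 25.6]{Roc}. It remains to show that the map is one-to-one
and that its image is convex.

Let $Z_0,Z_1\in\cR(x)$ have normals $N_0,N_1$, and put $N_s=(1-s)N_0+sN_1$. Let
$\gamma_s$ be the set in which the ray refracted by $N_s$ meets $\V$. By
{\bf C4}, the union of the $\gamma_s$ over any closed subinterval of $[0,1]$ is
connected. In particular each $\gamma_s$ is a point or a segment. By {\bf C2},
$\gamma_0=\{Z_0\}$ and $\gamma_1=\{Z_1\}$. This proves injectivity, and we may
assume that $N_0\neq N_1$.

We check that the intermediate rays are also transversal to $\Sigma$. Suppose
that for some $0<s<1$ the ray is tangent at a point of $\gamma_s$. By {\bf C3}
the tangent plane is constant along $\gamma_s$, because a local supporting plane
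is tangent wherever it touches. This plane contains $M$. Let $\nu$ be its normal,
oriented as $\na\psi$. The function $\ell=\nu\cdot(\kappa wX+N)$ vanishes at $s$,
and it is strictly convex on $[0,1]$ by {\bf C1} and \eqref{wconvex}. By
connectedness, $\gamma_s$ contains a limit of points with larger parameter and a
limit of points with smaller parameter. By {\bf C3}, $\ell\le0$ at parameters on
both sides of $s$. This contradicts strict convexity.

Hence each $\gamma_s$ is a single point $Z_s$. Near these points the rays cut
$\Sigma$ in a smooth curve with local parameter $s$, and the connected set
$\bigcup_s\gamma_s$ is an arc of that curve. So $Z_s$ is smooth in $s$, and
$\na\psi\cdot Y>0$ along the arc by continuity. By \eqref{wconvex} and Lemma
\ref{lem:convex}, for every $M'\in\Gamma$ the function
\[
s\longmapsto a\tau+bw-N_s\cdot(M'-M)
\]
is convex. By \eqref{key} it is nonpositive at $s=0$ and $s=1$, hence on all of
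$[0,1]$. By \eqref{key} again, $Z_s\in\cR(x)$. So the image is convex.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By {\bf C2}, $\Pi$ is a local diffeomorphism at each point of the compact set
$\{(0,u(0))\}\times\cR(0)$. By Lemma \ref{lem:global} it maps this set one-to-one
onto $\cJ(0)$. So it maps a small neighborhood $\cN$ of the set diffeomorphically
onto a neighborhood of $\cJ(0)$. We use this inverse to define $\cZ$, $A$ and
$B$. Then $A$ is smooth, $B$ is positive and $C^2$, and \eqref{A3} holds on
$\cJ(0)$ by Lemma \ref{lem:convex}. For $x$ near $0$ the closed graph property
gives $\{(x,u(x))\}\times\cR(x)\subset\cN$. By Lemma \ref{lem:global},
\begin{equation}\label{RZ}
\cR(x)=\cZ(\cJ(x)).
\end{equation}

\emph{Proof of {\bf S1}.} By Aleksandrov's theorem \cite[Theorem 14.25]{Vil}, at
almost every $x$ the function $u$ has a second order Taylor expansion, and
$\p u(y)$ lies within $o(|y-x|)$ of $Du(x)+D^2u(x)(y-x)$. Fix such an $x$. Near
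$x$ the function $u$ lies above its supporting oval, so $W[u](x)\ge0$. By
\eqref{RZ} and \eqref{DZ}, the set $\cR(y)$ lies within $o(|y-x|)$ of
$\cZ(Ju(x))+\cZ_pW[u](x)(y-x)$. Therefore
\[
\sigma\big(\cR(\Ball_\varepsilon(x))\big)\le
\big(|\cZ_p|\det W[u](x)+o(1)\big)\,|\Ball_\varepsilon|.
\]
Apply \eqref{energy} to $\Ball_\varepsilon(x)$ and let $\varepsilon\to0$. This
gives $\det W[u]\ge B(Ju)$ at $x$.

\emph{Proof of {\bf S2}.} Suppose that $\varphi$ touches $u$ from below at $x_0$,
so that $J\varphi(x_0)\in\cJ(x_0)$, and that $W[\varphi]>0$ and
$\det W[\varphi]>B(J\varphi)$ at $x_0$. Subtracting a small multiple of
$|x-x_0|^2$, we may assume that $x_0$ is the only contact point. Put
$\varphi_c=\varphi+c$ and $Z_c=\cZ(J\varphi_c)$. By \eqref{DG}, the function
\[
y\longmapsto G(y,\varphi_c(y),Z_c(x))
\]
has a critical point at $y=x$. For $c=0$ and $x=y=x_0$ its Hessian is
$G_zW[\varphi](x_0)<0$, since $G$ is constant along the oval. By continuity there
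is a closed ball $\Ball$ centered at $x_0$ such that, for all small $c>0$ and all
$x\in\Ball$:
\begin{itemize}
\item[(i)] $y=x$ is the only maximum point of this function in $\Ball$, and
consequently $Z_c$ is one-to-one on $\Ball$;
\item[(ii)] $\det W[\varphi_c]>B(J\varphi_c)$ at $x$;
\item[(iii)] $(y,z,Z_c(x))\in\cN$ for $y\in\Ball$ and $z$ between $u(y)$ and
$\varphi_c(y)$.
\end{itemize}
Fix $c$ so small that $E=\{y\in\Ball:u(y)<\varphi_c(y)\}$ misses $\p\Ball$. Then
$E$ is open and contains $x_0$. Let $x\in E$ and $Z=Z_c(x)$. Since $G_z<0$, for
$y\in\Ball\setminus E$ we have
\[
G(y,u(y),Z)\le G(y,\varphi_c(y),Z)\le G(x,\varphi_c(x),Z)<G(x,u(x),Z).
\]
So $G(\cdot,u,Z)$ attains its maximum over $\Ball$ at some $y\in E$. By
\eqref{keychart} and the convexity of $u$, $P(y,u(y),Z)\in\p u(y)$. By (iii) and
\eqref{RZ}, $Z\in\cR(y)$. Thus $Z_c(E)\subset\cR(E)$. Now \eqref{energy}, (i),
\eqref{DZ} and (ii) give
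\[
\int_Ef\,d\sigma\ge\int_{Z_c(E)}g\,d\sigma
=\int_Eg(Z_c)\,|\cZ_p|\det W[\varphi_c]\,dx>\int_Ef\,d\sigma,
\]
a contradiction. \qed

\section{Regularity of weak solutions}\label{sec:reg}

In this section $u$, $A$ and $B$ are as in Theorem \ref{thm2}.

\subsection{Removing the orthogonality from A3}
By compactness there is $\Lambda>0$ such that the left side of \eqref{A3},
increased by $2\Lambda(\xi\cdot\eta)^2$, is positive on $\cJ(0)$ for \emph{all}
unit vectors $\xi,\eta$. Put $\tilde z=e^{\Lambda z}$,
$\tilde p=\Lambda\tilde zp$ and
\[
\tilde A(x,\tilde z,\tilde p)=\Lambda\tilde z\,\big(A(x,z,p)+\Lambda\,p\otimes p\big),
\qquad
\tilde B(x,\tilde z,\tilde p)=(\Lambda\tilde z)^nB(x,z,p).
\]
For $\tilde\varphi=e^{\Lambda\varphi}$ we have
$D^2\tilde\varphi-\tilde A(J\tilde\varphi)=\Lambda\tilde\varphi\,W[\varphi]$. So
the convex function $\tilde u=e^{\Lambda u}$ is a weak solution of the equation
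with data $\tilde A,\tilde B$. For fixed $(x,z)$ the map $p\mapsto\tilde p$ is a
dilation, so $\tilde A$ satisfies \eqref{A3} without the restriction
$\xi\perp\eta$. It is enough to prove the theorem for $\tilde u$, and we drop the
tildes.

Let $\beta=B^{1/n}$. Choose a bounded convex neighborhood $\Omega$ of the convex
set $\cJ(0)$ such that $A$ and $\beta>0$ are $C^2$ on $\overline\Omega$ and
\eqref{A3} holds there for all unit $\xi,\eta$. By the Taylor and Cauchy
inequalities there is $\theta>0$ such that, for $J=(x,z,p)$ and
$\bar J=(\bar x,\bar z,\bar p)$ in $\Omega$,
\begin{equation}\label{taylor}
\begin{aligned}
A(J)&\ge A(\bar J)+DA(\bar J)(J-\bar J)
+\big(2\theta|p-\bar p|^2-C|x-\bar x|^2-C|z-\bar z|^2\big)I,\\
\beta(J)&\ge\beta(\bar J)+D\beta(\bar J)(J-\bar J)-C|J-\bar J|^2.
\end{aligned}
\end{equation}
Fix $r>0$ so that {\bf S1}, {\bf S2} and $\cJ(x)\subset\Omega$ hold in
$\Ball_{2r}$. In particular $u$ is Lipschitz there. Below, $C$ depends only on
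the data just fixed.

\subsection{The second derivative bound}

\begin{proposition}\label{prop:C11}
$u\in C^{1,1}(\Ball_{r/2})$.
\end{proposition}

\begin{proof}
Let $\omega(y)=c_n\exp(-1/(1-|y|^2))$ be the standard mollifier on $\Ball_1$. For
$0<h<r$ put
\[
u_h(x)=\int u(x+hy)\,\omega(y)\,dy,\qquad \zeta(x)=1-\frac{|x|^2}{r^2},\qquad
m=\max_{\overline{\Ball}_r}\ \zeta^2\,\frac{u_h-u}{h^2}.
\]
It suffices to bound $m$ independently of $h$. Indeed, $(u_h-u)/h^2$ converges in
distributions to a positive multiple of $\Delta u$. So we obtain $\Delta u\le C$
in $\Ball_{r/2}$, and then $0\le D^2u\le CI$ by convexity.

Suppose that $m\ge1$, and let the maximum be attained at $x_0\in\Ball_r$. Write
$\langle k\rangle=\int k(x_0+hy)\,\omega(y)\,dy$ and set
\[
K=\frac{(u_h-u)(x_0)}{h^2}=\frac m{\zeta(x_0)^2}\ge m,\qquad
Q=\big\langle|Du-Du_h(x_0)|^2\big\rangle,\qquad
\bar J=Ju_h(x_0)=\langle Ju\rangle\in\Omega.
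\]

\emph{Step 1: two consequences of convexity.} For almost every $y$ we have
$u(x_0+hy)-u(x_0)\le hy\cdot Du(x_0+hy)$. Since $\int y\,\omega\,dy=0$, it
follows that
\[
Kh\le\int y\cdot\big(Du(x_0+hy)-p\big)\,\omega(y)\,dy\qquad\text{for every }p\in\R^n.
\]
The choice $p=Du_h(x_0)$ gives $Kh\le\sqrt Q$. For $p\in\p u(x_0)$ the integrand
is nonnegative, and $-D\omega=2(1-|y|^2)^{-2}\,y\,\omega$. Hence
\[
h\,\Delta u_h(x_0)=-\int\big(Du(x_0+hy)-p\big)\cdot D\omega(y)\,dy\ge2Kh.
\]
Together with the Lipschitz bound for $u$, this shows that
\begin{equation}\label{step1}
0<K^2h^2\le Q\le C,\qquad \Delta u_h(x_0)\ge2m.
\end{equation}

\emph{Step 2: averaging the equation.} Let $S=\langle W[u]\rangle$, so that
$S\ge0$ by {\bf S1}. The distributional Hessian of a convex function is a
nonnegative matrix measure whose absolutely continuous part is the pointwise
Hessian. So $D^2u_h(x_0)\ge\langle D^2u\rangle$. Now average \eqref{taylor} with
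$J=Ju$. The linear terms drop out, and $|x-x_0|+|u(x)-u_h(x_0)|\le Ch$ on
$\Ball_h(x_0)$. Using also {\bf S1} and Jensen's inequality for the concave
function $\det^{1/n}$, we get
\begin{equation}\label{step2}
W[u_h](x_0)\ge S+(2\theta Q-Ch^2)I,\qquad
(\det S)^{1/n}\ge\langle\beta(Ju)\rangle\ge\beta(\bar J)-C(Q+h^2).
\end{equation}

\emph{Step 3: the test function.} The smooth function
$\varphi=u_h-mh^2\zeta^{-2}$ touches $u$ from below at $x_0$, so
$J\varphi(x_0)\in\cJ(x_0)\subset\Omega$. At $x_0$, the difference $\varphi-u_h$
and its first two derivatives are bounded by
\[
Cmh^2\zeta^{-4}=CK^2h^2/m\le CQ/m.
\]
Also $h^2\le Q/m$ by \eqref{step1}. Put $W=W[\varphi](x_0)$ and
$\beta_0=\beta(J\varphi(x_0))$. Either $m\le C/\theta$, and we are done, or
\eqref{step1} and \eqref{step2} give
\begin{equation}\label{step3}
W\ge S+\theta QI,\qquad(\det S)^{1/n}\ge\beta_0-CQ,\qquad \tr W\ge2m-C.
\end{equation}
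In particular $W>0$, and {\bf S2} shows that $\delta:=(\det W)^{1/n}\le\beta_0$.
Since $\det^{1/n}$ is monotone and concave on nonnegative matrices,
\[
\beta_0-CQ\le\big(\det(W-\theta QI)\big)^{1/n}
\le\delta-\frac{\theta Q}n\,\delta\tr W^{-1}
\le\beta_0-\frac{\theta Q}n\,\delta\tr W^{-1}.
\]
Dividing by $Q$ gives $\delta\tr W^{-1}\le C$, so every eigenvalue of $W$ is at
least $\delta/C$. The product of the eigenvalues is $\delta^n$, so each is at
most $C^{n-1}\delta\le C^{n-1}\beta_0$. The last inequality in \eqref{step3} now
bounds $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Proposition \ref{prop:C11}, the functions $\hat A(x)=A(Ju(x))$ and
$\hat\beta(x)=\beta(Ju(x))$ are Lipschitz in $\Ball_{r/2}$. At almost every $x$
we have $W[u]>0$ by {\bf S1}. Apply {\bf S2} to the second order Taylor
polynomial of $u$ at $x$ minus $\varepsilon|y-x|^2$, and let $\varepsilon\to0$.
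Together with {\bf S1} this gives $(\det W[u])^{1/n}=\hat\beta$ almost
everywhere. As $W[u]$ is bounded and $\hat\beta$ is bounded away from zero, the
eigenvalues of $W[u]$ lie in a compact subinterval of $(0,\infty)$. For $L$ large
we therefore have
\[
\mathcal F(D^2u-\hat A)=\hat\beta\quad\text{a.e.},\qquad\text{where}\quad
\mathcal F(W)=\min\left\{\tfrac1n\tr(HW):\det H=1,\ L^{-1}I\le H\le LI\right\}.
\]
Indeed, for $W=W[u]$ the minimum is attained at $H=(\det W)^{1/n}W^{-1}$, by the
arithmetic-geometric mean inequality. The operator $\mathcal F$ is concave and
uniformly elliptic. We finish with three standard results.

A $C^{1,1}$ function that solves such an equation almost everywhere is a
viscosity solution, by Bony's maximum principle \cite{Lio}. A viscosity solution
of $\mathcal F(D^2u-\hat A(x))=\hat\beta(x)$, with $\mathcal F$ concave and
uniformly elliptic and with $\hat A,\hat\beta$ Lipschitz, is locally
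$C^{2,\alpha}$ for some $\alpha>0$. This is the Evans-Krylov theorem with
Caffarelli's perturbation theorem \cite[Theorems 6.6 and 8.1]{CC}. So $u$ is a
classical elliptic solution of \eqref{MA}. Finally, a $C^2$ elliptic solution of
an equation that is $C^2$ in all its arguments belongs to $W^{4,q}_{\rm loc}$ for
every $q<\infty$ \cite[Lemma 17.16]{GT}. Hence $u\in C^{3,\alpha}$ near $0$ for
every $\alpha<1$. This proves Theorem \ref{thm2}, and with it Theorem
\ref{thm3}. \qed

\begin{thebibliography}{BLMR}

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a
complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BLMR]{BLMR} S. Brendle, F. L\'eger, R. J. McCann and C. Rankin, \emph{A
geometric approach to apriori estimates for optimal transport maps},
arXiv:2311.10208.

\bibitem[CC]{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic
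equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem[DH+]{DH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang,
\emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere
equation}, arXiv:2611.41865.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[Gut]{Gut} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation},
Birkh\"auser, 2001.

\bibitem[GH]{GH} C. E. Guti\'errez and Q. Huang, \emph{The near field refractor},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 655--684.

\bibitem[GTo]{GTo} C. E. Guti\'errez and F. Tournier,
\emph{$C^{1,\alpha}$-estimates for the near field refractor}, arXiv:1904.02475.

\bibitem[HS]{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a
Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower
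bound}, arXiv:2610.28375.

\bibitem[HLT]{HLT} J.-Y. Hung, J. Liu and N. S. Trudinger, \emph{A new approach
to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations}, J. Differential
Equations \textbf{83} (1990), 26--78.

\bibitem[JSY]{JSY} F. Jiang, J. Shi and X.-P. Yang, \emph{Interior $C^{1,1}$
regularity of solutions to degenerate Monge-Amp\`ere type equations},
arXiv:1806.01720.

\bibitem[JTY]{JTY} F. Jiang, N. S. Trudinger and X.-P. Yang, \emph{On the
Dirichlet problem for Monge-Amp\`ere type equations}, Calc. Var. Partial
Differential Equations \textbf{49} (2014), 1223--1236.

\bibitem[KS]{KS} A. L. Karakhanyan and A. Sabra, \emph{Refractor surfaces
determined by near-field data}, arXiv:1810.07094.

\bibitem[KW]{KW} A. Karakhanyan and X.-J. Wang, \emph{On the reflector shape
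design}, J. Differential Geom. \textbf{84} (2010), 561--610.

\bibitem[Lio]{Lio} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc.
Amer. Math. Soc. \textbf{88} (1983), 503--508.

\bibitem[Loe]{Loe} G. Loeper, \emph{On the regularity of solutions of optimal
transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem[MTW]{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of
potential functions of the optimal transportation problem}, Arch. Ration. Mech.
Anal. \textbf{177} (2005), 151--183.

\bibitem[Roc]{Roc} R. T. Rockafellar, \emph{Convex analysis}, Princeton
University Press, 1970.

\bibitem[Tr1]{Tr1} N. S. Trudinger, \emph{On the local theory of prescribed
Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem[Tr2]{Tr2} N. S. Trudinger, \emph{On the local theory of prescribed
Jacobian equations revisited}, arXiv:2011.00691.

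\bibitem[Vil]{Vil} C. Villani, \emph{Optimal transport: old and new}, Grundlehren
Math. Wiss. 338, Springer, 2009.

\end{thebibliography}
\end{document}
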